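\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\kappa_b}
\newcommand{\kG}{\kappa_G}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Hel}{\mathcal W_{\rm Hel}}
\newcommand{\We}{\mathcal W_\eps}
\newcommand{\Pe}{\mathcal P_\eps}
\newcommand{\Ne}{\mathcal N_\eps}
\newcommand{\G}{\mathcal G}
\newcommand{\SF}{\mathcal S}
\newcommand{\BB}{\mathbf B}
\newcommand{\tmu}{\widetilde\mu_\eps}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
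\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[The diffuse Helfrich functional with spontaneous curvature]{The full $\Gamma$-limit of the diffuse Helfrich functional with spontaneous curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\Gamma$-limit of the diffuse Helfrich functionals of Bellettini and Mugnai at all configurations, smooth or not, for every spontaneous curvature $H_0$ and for $-1\le\kG/\kb<0$. If $H_0\ne0$, the limit is not the relaxed Helfrich functional: double layers screen the spontaneous curvature, and the gain is the value of a total variation problem. If $\kG/\kb<-3/2$, the limit is $-\infty$. One penalty term restores convergence to the relaxed functional on the whole range $-2<\kG/\kb<0$.
\end{abstract}

\maketitle

\section{Introduction}

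Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary. The Helfrich energy of a set $E\subset\Omega$ with $C^2$-boundary in $\Omega$ is
\begin{equation}\label{hel}
\Hel(E):=\int_{\Omega\cap\partial E}\Big[\frac{\kb}{2}(H-H_0)^2+\kG K\Big]\,d\Ha^2 .
\end{equation}
Here $H$ and $K$ are the trace and the determinant of the differential of the interior normal, so that $H<0$ on a ball. The constants $\kb>0$, $\kG<0$ and $H_0\in\R$ are the bending rigidity, the Gauss rigidity and the spontaneous curvature of a membrane. The integrand is coercive in the second fundamental form exactly when $-2<\kG/\kb<0$.

Let $W(s):=(1-s^2)^2/4$ and $c_0:=\int_{-1}^1\sqrt{2W}$. For $u\in C^2(\Omega)$ set
\[
\nu:=\frac{\nabla u}{|\nabla u|},\qquad M:=\eps\nabla^2u-\frac{W'(u)}{\eps}\,\nu\otimes\nu ,
\]
with $\nu$ a fixed unit vector where $\nabla u=0$. The area is approximated by
$\Pe(u):=\int_\Omega(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps)\,dx$, see \cite{MM}. To approximate \eqref{hel}, Bellettini and Mugnai \cite{BM} introduced
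\begin{equation}\label{We}
\We(u):=\frac{\kb}{2\eps}\int_\Omega\big(\tr M-\eps|\nabla u|H_0\big)^2dx+\frac{\kG}{2\eps}\int_\Omega\big[(\tr M)^2-|M|^2\big]dx .
\end{equation}
They proved $\Gamma$-convergence to $c_0\Hel$ at sets with $C^2$-boundary, along sequences with bounded $\Pe$, when $H_0=0$ and $-1<\kG/\kb<0$. They also noted that $-1$ can be replaced by $-3/2$. Three questions are left in \cite[Section 9]{BM}: the range down to $-2$, the case $H_0\neq0$, and the limit at nonsmooth sets, which is expected there to be the lower semicontinuous envelope of $\Hel$.

For $\kG=H_0=0$, convergence at smooth sets is due to R\"oger and Sch\"atzle \cite{RS}, and it was recently extended to all dimensions by Freguglia and Inversi \cite{FI}. Mugnai \cite{Mu} found the full $\Gamma$-limit of the planar analogue of \eqref{We} without spontaneous curvature. Convergence to a relaxed energy is also known for functionals which control the curvature of each level set \cite{Be,ERR}.

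We address the three questions together. Sequences of bounded energy converge to \emph{layered pairs} $(E,\mu)$, where $\mu$ is locally the area of finitely many $W^{2,2}$ sheets that may touch but do not cross. A region where two consecutive sheets coincide is called a \emph{film}. The results are as follows.

\medskip
\noindent(\textit{Full $\Gamma$-limit}, see Theorems \ref{t:inf}, \ref{t:sup} and Corollary \ref{c:lim}). If $-1\le\kG/\kb<0$, then for every $H_0$ the $\Gamma$-limit of $\We/c_0$ is
\[
\Hel(E,\mu)-\sup_p\Big\{\kb\int p\,(2|H_0|-p)\,d\Ha^2-\pi|\kG|\int|Dp|\Big\}.
\]
The function $p$ vanishes outside the films of one phase, which is selected by the sign of $H_0$. In this formula each film is counted once.

\medskip
\noindent(\textit{The limit is not the envelope}, see Proposition \ref{p:neg}(A)). If $H_0\ne0$, there are sets at which the $\Gamma$-limit is strictly smaller than the relaxed Helfrich energy.

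\medskip
\noindent(\textit{The threshold $-3/2$ is sharp}, see Proposition \ref{p:neg}(B)). If $\kG/\kb<-3/2$, the $\Gamma$-limit is $-\infty$ at every set. The same happens at $-3/2$ when $H_0\neq0$.

\medskip
\noindent(\textit{A corrected functional}, see Theorem \ref{t:pen}). After adding a large multiple of
\[
\Ne(u):=\frac1\eps\int_\Omega(M\nu\cdot\nu)^2\,dx ,
\]
the $\Gamma$-limit is the relaxed Helfrich energy, for every $H_0$ and all $-2<\kG/\kb<0$.

\medskip
The new term has a simple origin. Two transition layers at distance of order $\eps|\log\eps|$ attract each other with a finite pressure $p$. This shifts the diffuse mean curvature of both layers by the same amount, and can cancel $H_0$. Where $p$ varies, the level sets between the layers make a half turn, and the Gaussian term charges $\pi|\kG||Dp|$ for it. The resulting problem for $p$ has the form of the Rudin--Osher--Fatemi model \cite{ROF}.

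The idea of a penalty such as $\Ne$ is due to Esedo\=glu, R\"atz and R\"oger \cite{ERR}; see also \cite{BMO}. Describing a relaxed curvature energy by noncrossing hidden boundaries goes back, for curves, to \cite{BDP}. The control of the gradient of the discrepancy comes from \cite{To,BM}.

For $H_0\ne0$ and $-3/2<\kG/\kb<-1$ our upper and lower bounds have different coefficients in front of $|Dp|$, so in that range we do not identify the limit at every set.

Sections \ref{s:not} and \ref{s:known} contain the notation and the results we quote. The main results are stated in Section \ref{s:main} and proved in Sections \ref{s:inf}--\ref{s:neg}. Section \ref{s:fin} has some comments. Elementary facts about sheets are proved in Appendix \ref{s:app}.

\section{Notation}\label{s:not}

\subsection{Linear algebra}
For a symmetric $3\times3$ matrix $X$ with trace-free part $X^\circ$, let
\begin{gather*}
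Q(X):=\frac{\kb}2(\tr X)^2+\frac{\kG}2\big[(\tr X)^2-|X|^2\big]=\frac{|\kG|}2|X^\circ|^2+\frac{3\kb+2\kG}{6}(\tr X)^2,\\
F(X):=Q(X)-\kb H_0\tr X+\frac{\kb}2H_0^2 .
\end{gather*}
Thus
\begin{equation}\label{coer}
Q(X)\ge\frac{\kappa_*}{2}|X|^2,\qquad \kappa_*:=\min\{|\kG|,\,3\kb+2\kG\}.
\end{equation}
We have $\kappa_*>0$ if $\kG/\kb>-3/2$, and $\kappa_*=|\kG|$ if $\kG/\kb\ge-1$. If $\kG/\kb>-2$, then $Q$ is positive definite on $\{X:X\nu\cdot\nu=0\}$ for each unit vector $\nu$. Finally, if $X\nu=0$, then
\begin{equation}\label{expand}
F(X+a\,\nu\otimes\nu)=F(X)+(\kb+\kG)\,a\tr X+\frac{\kb}2a(a-2H_0).
\end{equation}

\subsection{Layered pairs}
Let $B$ be an open ball. A \emph{sheet} in $B$ is a set $S=\Phi(D)\cap B$, where $D$ is a closed disc, $\Phi\in W^{2,2}(D;\R^3)$ is bi-Lipschitz, and $\Phi(\partial D)$ misses $\overline B$. A sheet comes with an \emph{upper side} $U$. This is a union of components of $B\setminus S$ such that $D\chi_U=n\,\Ha^2\res S$, where $n$ is the unit normal of $\Phi$. We write $d$ for the signed distance from $S$, positive in $U$, and $A$ for the tangential gradient of $n$, with $An=0$.

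A \emph{stack} is a family of $m\ge0$ sheets $S_1,\dots,S_m$ with $U_1\supset\dots\supset U_m$. Its \emph{gaps} are the sets $G_j:=U_j\setminus U_{j+1}$, $0\le j\le m$, where $U_0=B$ and $U_{m+1}=\emptyset$. By Lemma \ref{l:sheets}(c), $n$ and $A$ agree a.e.\ on the intersection of two sheets of a stack.

\begin{definition}
A set $E\subset\Omega$ and a finite measure $\mu$ on $\Omega$ form a \emph{layered pair} if every point of $\Omega$ lies in a ball carrying a stack and alternating signs $\sigma_0,\dots,\sigma_m$ such that, in this ball,
\[
\mu=\sum_{i=1}^m\Ha^2\res S_i,\qquad 2\chi_E-1=\sigma_j\ \text{ a.e. in }G_j ,
\]
and if moreover $\int_\Omega|A|^2d\mu<+\infty$.
\end{definition}

By Lemma \ref{l:uniq}, $\mu$ determines the sheets through a point, and their order up to reversal. Hence the sheets glue to an abstract surface $\SF$, on which coinciding sheets are kept distinct. We orient $\SF$ by $\nu:=\sigma_in$ on $S_i$, so that $\nabla\nu=\sigma_iA$. For $1\le j\le m-1$, the set $S_j\cap S_{j+1}$ is a \emph{film of sign $\sigma_j$}. Its two copies in $\SF$ are its \emph{faces}.

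\subsection{The limit functional}
Define $\Hel(E,\mu):=\int_{\SF}F(\nabla\nu)\,d\Ha^2$. Coinciding sheets have alternating orientations, and their number is odd precisely on $\partial^*E$, up to null sets. So, with $\mu':=\mu-\Ha^2\res\partial^*E\ge0$,
\begin{equation}\label{split}
\Hel(E,\mu)=\int_{\partial^*E}F(\nabla\nu)\,d\Ha^2+\int\Big[Q(A)+\frac{\kb}2H_0^2\Big]d\mu' ,
\end{equation}
where $\nu$ is the interior normal on $\partial^*E$.

For a function $p$ on a sheet $S$, let $|Dp|$ be the total variation of the distribution $Y\mapsto\int_Sp\,n\cdot\curl Y\,d\Ha^2$, $Y\in C_c^\infty(B;\R^3)$; see Remark \ref{r:BV}. A \emph{pressure} is a function $p:\SF\to[0,|H_0|]$ with $|Dp|(\SF)<+\infty$ which vanishes outside the films with $\sigma_jH_0<0$ and takes equal values on the two faces of these films. For $\tau>0$ let
\[
\G_\tau(E,\mu):=\sup_{p\text{ pressure}}\ \frac12\Big\{\kb\int_{\SF}p\,(2|H_0|-p)\,d\Ha^2-\tau|Dp|(\SF)\Big\},\qquad \G:=\G_{\pi|\kG|}.
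\]
At most $\mu'(\Omega)$ of the area of $\SF$ lies on such faces. Therefore
\begin{equation}\label{Gbound}
0\le\G_\tau(E,\mu)\le\frac{\kb}2H_0^2\,\mu'(\Omega).
\end{equation}
The substitution $u\mapsto-u$, $E\mapsto\Omega\setminus E$ changes the sign of $H_0$ and nothing else. In the proofs we assume $H_0\le0$, so that pressures live on films of sign $+1$.

\subsection{Diffuse quantities}
The functionals are set to $+\infty$ unless $u\in C^2(\Omega)$, $\Pe(u)<+\infty$ and $M\in L^2(\Omega)$. Let $\mu_\eps$, $\tmu$, $\alpha_\eps$ be the measures with densities
\[
\frac\eps2|\nabla u|^2+\frac{W(u)}\eps,\qquad \eps|\nabla u|^2,\qquad \frac{|M|^2}{\eps},
\]
and let $\xi:=\frac\eps2|\nabla u|^2-\frac{W(u)}\eps$ be the discrepancy. We write $u_\eps\to(E,\mu)$ if
\begin{equation}\label{conv}
u_\eps\to2\chi_E-1\text{ in }L^1(\Omega),\qquad \mu_\eps\rightharpoonup c_0\mu\text{ in }\Omega,\qquad \mu_\eps(\Omega)\to c_0\mu(\Omega).
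\end{equation}

At almost every critical point $\nabla^2u=0$, and there the integrands of $\We$ and $\Ne$ do not depend on the choice of $\nu$. By dominated convergence, they depend continuously in $L^1_{\rm loc}$ on $u\in H^2_{\rm loc}$. We may thus use $C^{1,1}$ functions in upper bounds, and smooth Morse functions in lower bounds.

For a Morse function $\nu\in W^{1,1}_{\rm loc}$. Put $P:={\rm Id}-\nu\otimes\nu$ and
\[
\BB:=\frac{M}{\eps|\nabla u|},\qquad a:=\BB\nu\cdot\nu,\qquad b:=P\BB\nu,\qquad h:=\tr(P\BB)=\dv\nu .
\]
Then $\We(u)=\int F(\BB)\,d\tmu$, $\alpha_\eps=|\BB|^2\tmu$ and $\Ne(u)=\int a^2d\tmu$. Direct differentiation gives
\begin{equation}\label{ids}
\nabla\nu=P\BB,\qquad \nabla\xi=\eps|\nabla u|^2\,\BB\nu,\qquad \dv(\eps|\nabla u|^2P)=\eps|\nabla u|^2(b-h\nu).
\end{equation}
Write $\dv_PY:=\tr(P\nabla Y)$. For compactly supported $Y$ and any smooth $g$, \eqref{ids} yields
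\begin{gather}
\int g(u)\big[\dv_PY+(b-h\nu)\cdot Y\big]\,d\tmu=0,\label{fv1}\\
\int\dv_PY\,d\tmu=\int\xi\dv Y\,dx+\int(\tr\BB)\,\nu\cdot Y\,d\tmu .\label{fv2}
\end{gather}
Finally, $q(t):=\tanh(t/\sqrt2)$, and $\varrho_r$ is a nonnegative radial mollifier supported in $B_r$. Subsequences are not relabelled.

\section{Preliminary known results}\label{s:known}

The first result is part of Simon's decomposition lemma \cite[Lemma 2.1]{Si}.

\begin{theorem}\label{t:simon}
Given $\Theta$, there are $\eta_0,C>0$ with the following property. Let $\Sigma\ni0$ be a smooth surface, properly embedded in $B_\rho$, with $\Ha^2(\Sigma)\le\Theta\rho^2$ and $\int_\Sigma|A|^2\le\eta^2\le\eta_0^2$. Then, for some $r\in(\rho/4,\rho/2)$, the component of $\Sigma\cap\overline B_r$ through $0$ is a disc. Apart from finitely many subdiscs, whose diameters have sum at most $C\eta^{1/2}\rho$, this disc is a graph over a subset of a plane, with gradient at most $C\eta^{1/6}$.
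\end{theorem}

If $\Sigma$ has area at most $\Theta s^2$ in every ball of radius $s$, the area of this component is therefore at most $(1+C\eta^{1/3})\pi r^2$. The next result is due to Bi and Zhou \cite[Theorem 1.1]{BZ}, and extends work of Toro \cite{Tor} and M\"uller--\v Sver\'ak \cite{MS}.

\begin{theorem}\label{t:BZ}
For every $\psi>0$ there is $\delta>0$ with the following property. Let $V$ be an integral $2$-varifold in a neighbourhood of $\overline B_1$, with $0\in\spt V$, mass at most $(1+\delta)\pi$ in $\overline B_1$, and mean curvature of $L^2$-norm at most $\delta$ there. Then there is a map $\Phi$ from the unit disc into $\spt V$, whose image contains $\spt V\cap B_{1-\psi}$, which is bi-Lipschitz with constants $1\pm\psi$, and which is $\psi$-close in $W^{2,2}$ to a linear isometry.
\end{theorem}

We use two more facts. An integral $2$-varifold with mean curvature in $L^2$ has a finite density at every point \cite[Appendix]{KS}. If a measure $m$ on $\R^3$ satisfies $m(B_r(x))\le\Theta r^2$ for all balls, then
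\begin{equation}\label{MZ}
\int|f|\,dm\le C\Theta\int|\nabla f|\,dx\qquad\text{for all }f\in C_c^1(\R^3),
\end{equation}
see \cite{MZ}.

\section{Statements of the main results}\label{s:main}

\begin{theorem}[Compactness and $\Gamma$-liminf inequality]\label{t:inf}
Let $H_0\in\R$ and $-3/2<\kG/\kb<0$. Suppose that $\Pe(u_\eps)$ and $\We(u_\eps)$ are bounded above. Then, along a subsequence, $u_\eps\to2\chi_E-1$ in $L^1(\Omega)$ and $\mu_\eps\rightharpoonup c_0\mu$, where $(E,\mu)$ is a layered pair. If $u_\eps\to(E,\mu)$, then
\[
\liminf_{\eps\to0^+}\We(u_\eps)\ge c_0\big[\Hel(E,\mu)-\G_{\pi\kappa_*}(E,\mu)\big].
\]
\end{theorem}

\begin{theorem}[$\Gamma$-limsup inequality]\label{t:sup}
Let $H_0\in\R$ and $-3/2<\kG/\kb<0$. For every layered pair there are $u_\eps\to(E,\mu)$ such that
\[
\limsup_{\eps\to0^+}\We(u_\eps)\le c_0\big[\Hel(E,\mu)-\G(E,\mu)\big].
\]
\end{theorem}

In the $L^1$ statements we add a surface tension $\lambda>\lambda_0$. The constant $\lambda_0\ge0$ depends only on $\kb,\kG,H_0$, and it is zero if $H_0=0$. Minima over $\mu$ refer to layered pairs $(E,\mu)$, with $\min\emptyset=+\infty$.

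\begin{corollary}[Full $\Gamma$-limit]\label{c:lim}
{\rm(A)} Let $-1\le\kG/\kb<0$ and $H_0\in\R$, or let $-3/2<\kG/\kb<0$ and $H_0=0$. With respect to \eqref{conv}, $\We$ $\Gamma$-converges to $c_0(\Hel-\G)$ on layered pairs, and to $+\infty$ elsewhere. For $\lambda>\lambda_0$ and every measurable $E\subset\Omega$,
\[
\Gamma(L^1)\text{-}\lim_{\eps\to0^+}(\lambda\Pe+\We)(2\chi_E-1)=c_0\min_\mu\big\{\lambda\mu(\Omega)+\Hel(E,\mu)-\G(E,\mu)\big\}.
\]
{\rm(B)} Let $-3/2<\kG/\kb<0$, $H_0\in\R$ and $\lambda>\lambda_0$. If $E$ has $C^2$-boundary in $\Omega$, with finite area and energy, this $\Gamma(L^1)$-limit exists and equals $c_0[\lambda\Ha^2(\Omega\cap\partial E)+\Hel(E)]$.
\end{corollary}

Let $\overline{\mathcal W}_\lambda$ be the $L^1$-lower semicontinuous envelope of $\lambda\Ha^2(\Omega\cap\partial E)+\Hel(E)$, the latter being defined on sets with $C^2$-boundary of finite area in $\Omega$.

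\begin{theorem}[Approximation of the envelope]\label{t:pen}
Let $H_0\in\R$ and $-2<\kG/\kb<0$. Let $\Lambda_\eps\to+\infty$ with $\eps\Lambda_\eps\to0$. Then the compactness statement of Theorem \ref{t:inf} holds for $\We+\Lambda_\eps\Ne$. With respect to \eqref{conv}, these functionals $\Gamma$-converge to $c_0\Hel$ on layered pairs, and to $+\infty$ elsewhere. For $\lambda>\lambda_0$ and every measurable $E\subset\Omega$,
\begin{gather*}
\Gamma(L^1)\text{-}\lim_{\eps\to0^+}(\lambda\Pe+\We+\Lambda_\eps\Ne)(2\chi_E-1)=c_0\overline{\mathcal W}_\lambda(E),\\
\overline{\mathcal W}_\lambda(E)=\min_\mu\big\{\lambda\mu(\Omega)+\Hel(E,\mu)\big\}.
\end{gather*}
\end{theorem}

Without the penalty, this theorem fails in two ways.

\begin{proposition}\label{p:neg}
{\rm(A)} Let $H_0\ne0$, $-3/2<\kG/\kb<0$ and $\lambda>\lambda_0$. There is a set $E$ with
\[
\Gamma(L^1)\text{-}\limsup_{\eps\to0^+}(\lambda\Pe+\We)(2\chi_E-1)<c_0\overline{\mathcal W}_\lambda(E)<+\infty .
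\]
{\rm(B)} Let $\kG/\kb<-3/2$, or let $\kG/\kb=-3/2$ and $H_0\neq0$. For every smooth $E\Subset\Omega$ there are $u_\eps\to(E,\Ha^2\res\partial E)$ with $\We(u_\eps)\to-\infty$. Hence, for every $\lambda$, the $\Gamma(L^1)$-limit of $\lambda\Pe+\We$ is $-\infty$ at every set.
\end{proposition}

\section{Proof of Theorem \ref{t:inf}}\label{s:inf}

We first find the limit sheets (Lemmata \ref{l:apriori}--\ref{l:Z}), then the pressures (Lemma \ref{l:press}). The lower bound is proved in Section \ref{s:lower}. By \eqref{coer}, $\We\ge\frac{\kappa_*}4\alpha_\eps(\Omega)-C\Pe$. Therefore
\begin{equation}\label{bound}
\sup_\eps\big[\mu_\eps(\Omega)+\alpha_\eps(\Omega)\big]<+\infty ,
\end{equation}
and the lemmata use only this bound. Along a subsequence $u_\eps\to2\chi_E-1$ in $L^1(\Omega)$, $\mu_\eps\rightharpoonup c_0\mu$ and $\alpha_\eps\rightharpoonup\alpha$. We often write $u$ for $u_\eps$. Constants may depend on a set $\Omega'\Subset\Omega$.

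Estimates like the following are in \cite{RS}. Under \eqref{bound} they have a short proof.

\begin{lemma}\label{l:apriori}
The following hold uniformly for $y\in\Omega'$.
\begin{itemize}
\item[(i)] $\mu_\eps(B_r(y))\le Cr^2$ for all $r>0$.
\item[(ii)] For each $R$, the functions $u_\eps(y+\eps\,\cdot)$ are bounded in $H^2(B_R)$ as $\eps\to0^+$.
\item[(iii)] $\limsup_\eps\mu_\eps(\Omega'\cap\{|u_\eps|\ge1-\eta\})\le C\eta$ for small $\eta>0$.
\item[(iv)] $\xi\to0$ in $L^1(\Omega')$, and $\int_{\Omega'}|\xi|\,d\mu_\eps\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y=0$, and let $\varphi$ be a fixed cut-off function equal to $1$ near $0$. Put
\[
\omega:=\frac{|\nu\cdot x|}{|x|^2},\qquad I:=\int\varphi\,\omega^2d\tmu,\qquad J^\pm:=\int\varphi\,\frac{\xi^\pm}{|x|^2}\,dx .
\]
With $Y=\varphi x/|x|^2$, identity \eqref{fv2} gives $2I+J^-\le J^++C\sqrt I+C$. Next, $\xi^+\nu$ is locally Lipschitz, and
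\[
\dv\Big(\xi^+\frac{\nu\cdot x}{|x|^2}\,\nu\Big)=(\partial_\nu\xi^++\xi^+h)\frac{\nu\cdot x}{|x|^2}+\xi^+\frac{1+b\cdot x}{|x|^2}-2\xi^+\omega^2 .
\]
Integrate against $\varphi$, and use \eqref{ids} and $2\xi^+\le\eps|\nabla u|^2$. We get $J^+\le I+C\sqrt I+C\sqrt{J^+}+C$. The two inequalities bound $I$ and $J^\pm$. Now \eqref{fv2} with $Y=\varphi x/\max\{|x|,r\}^2$ gives $\tmu(B_r)\le Cr^2$ for small $r$. Also $\int_{B_r}|\xi|\le r^2(J^++J^-)$, and (i) follows.

(ii) By (i), $U:=u_\eps(y+\eps\,\cdot)$ is bounded in $H^1(B_{2R})\subset L^6(B_{2R})$. Moreover $\|\Delta U-W'(U)\|^2_{L^2}\le3\alpha_\eps(\Omega)$. Interior elliptic estimates give (ii). In particular $u_\eps$ is locally bounded.

(iii) Let $g=W'$ outside $[-1+\eta,1-\eta]$, and let $g$ be continuous, and linear on this interval. Multiply $\tr M=\eps\Delta u-W'(u)/\eps$ by $\varphi g(u)$ and integrate. Since $\|\tr M\|_{L^2}\le C\sqrt\eps$,
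\[
\int\varphi\big[\eps g'(u)|\nabla u|^2+\eps^{-1}g(u)W'(u)\big]dx\to0 .
\]
Outside the interval $g'\ge1$ and $gW'\ge W$. Inside it $g'\ge-2\eta$ and $gW'\ge0$. This proves (iii).

(iv) By \eqref{ids}, $\xi$ is bounded in $W^{1,1}(\Omega)$, hence equi-integrable. The set $\{|u|<1-\eta\}$ has volume $O(\eps)$, and (iii) controls $|\xi|$ on its complement. So $\xi\to0$ in $L^1(\Omega')$. The last bound follows from (i) and \eqref{MZ}.
\end{proof}

Set $v_\eps:=u_\eps*\varrho_\eps$ and $\Sigma_\eps:=\{v_\eps=0\}$.

\begin{lemma}\label{l:blow}
Given $R,\theta>0$, there are $R',\eta>0$ with the following property. If $\eps$ is small, $y\in\Omega'$ and $\alpha_\eps(B_{R'\eps}(y))\le\eta$, then $u_\eps(y+\eps\,\cdot)$ is $\theta$-close in $H^2(B_R)$ to $\pm1$, or to a function $q(n\cdot x+t)$ with $|n|=1$.

If this holds at $y\in\Sigma_\eps$, with $R=10$ and a fixed small $\theta$, then $\Sigma_\eps\cap B_{8\eps}(y)$ is a single smooth graph of small slope, and
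\begin{equation}\label{curv}
|A_{\Sigma_\eps}(y)|^2\le C\eps^{-2}\alpha_\eps(B_\eps(y)).
\end{equation}
\end{lemma}

\begin{proof}
If the first claim fails, Lemma \ref{l:apriori}(ii) and elliptic estimates give rescalings that converge strongly in $H^2_{\rm loc}(\R^3)$ to a function $U$ which is not of the listed kinds. It solves $\Delta U=W'(U)$, so it is analytic, and $\nabla^2U=W'(U)\nu\otimes\nu$ where $\nabla U\neq0$. By \eqref{ids}, $\nu$ is locally constant there. Hence $U$ depends on one variable. By Lemma \ref{l:apriori}(i), its one-dimensional energy is finite. So $U=\pm1$ or $U=q(n\cdot x+t)$, a contradiction.

Now let $y\in\Sigma_\eps$ and $U:=u_\eps(y+\eps\,\cdot)$. The function $U*\varrho_1$ is $C^2$-close on $B_9$ to an odd increasing function of $n\cdot x$. This gives the graph.

To prove \eqref{curv}, compute $M$ and $\xi$ for $U$ with $\eps=1$, and put $\delta:=\|M\|_{L^2(B_1)}=\alpha_\eps(B_\eps(y))^{1/2}$. The mean $\bar\xi$ of $\xi$ on $B_1$ is small, and $\|\xi-\bar\xi\|_{L^1(B_1)}\le C\delta$ by \eqref{ids}. On $B_1$ the values of $U$ stay away from $\pm1$. If $\Gamma'=(2W+2\bar\xi)^{-1/2}$, then
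\[
\nabla^2\big(\Gamma(U)\big)=\Gamma'(U)\Big[M-W'(U)\frac{\xi-\bar\xi}{W(U)+\bar\xi}\,\nu\otimes\nu\Big].
\]
So $\Gamma(U)$ is $C\delta$-close in $L^1(B_1)$ to an affine function, and $U$ is $C\delta$-close to a function of one variable. The first two derivatives of $U*\varrho_1$ at $0$ are then $C\delta$-close to those of a function with flat level sets. Since $|\nabla(U*\varrho_1)(0)|\ge c>0$, \eqref{curv} follows.
\end{proof}

Wherever the lemma applies, Lemma \ref{l:apriori}(i) shows that $\Sigma_\eps$ has area at most $Cr^2$ in balls of radius $r$. Also, by \eqref{curv}, $\int_{\Sigma_\eps\cap O}|A|^2$ is at most $C$ times the $\alpha_\eps$-measure of the $\eps$-neighbourhood of $O$.

\begin{lemma}\label{l:stack}
There is a locally finite set $Z\subset\Omega$ such that every $x\in\Omega\setminus Z$ is the centre of a ball $B$ with the following property. Along a subsequence, $\Sigma_\eps\cap B$ is a stack of disjoint smooth sheets $S_{\eps,1},\dots,S_{\eps,m}$. Their parametrizations are uniformly bi-Lipschitz and converge weakly in $W^{2,2}$ to those of a stack $S_1,\dots,S_m$.
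\end{lemma}

\begin{proof}
Let $Z$ be the set of points with $\alpha(\{x\})\ge\eta(x)$, where $\eta>0$ is continuous and small enough for what follows. If $x\notin Z$, choose $\rho$ with $\alpha(\overline B_{3\rho}(x))<\eta(x)$. For each $y\in\Sigma_\eps\cap B_{\rho/100}(x)$, apply Lemma \ref{l:blow} and Theorems \ref{t:simon} and \ref{t:BZ} in $B_\rho(y)$. They show that the component of $\Sigma_\eps\cap B_{\rho/10}(x)$ through $y$ lies in an almost flat disc $\Phi(D)$, and contains the part of this disc in $B_{\rho/50}(x)$.

The area bound limits the number of these components. Pass to a subsequence along which their number is constant and their parametrizations converge. Discard those whose limit misses $x$. The others are close to planes through $x$, and these planes are almost parallel because the components are disjoint.

Each remaining component divides $B_{\rho/10}(x)$ into two regions, by the Jordan--Brouwer theorem. All of them separate one and the same top cap from one and the same bottom cap. Being disjoint and connected, they have nested upper sides. The nesting and the identity $D\chi_U=n\Ha^2\res S$ pass to the limit, since the parametrizations converge uniformly and in $W^{1,2}$. Take for $B$ a small ball that misses the discarded components.
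\end{proof}

By a diagonal argument, one subsequence serves a countable family of such balls covering $\Omega\setminus Z$. Fix one of them, $B$. Let $\sigma_j$ be the sign of $v_\eps$ in the $j$-th gap. These signs alternate, and we may assume that they do not depend on $\eps$. Then $2\chi_E-1=\sigma_j$ a.e.\ in the limit gap $G_j$. Let $T_i$ be the set of points of $B$ whose nearest sheet is $S_{\eps,i}$.

\begin{lemma}\label{l:layers}
We have $\mu=\sum_i\Ha^2\res S_i$ in $B$. Along a subsequence, there are $a_i\in L^2(S_i)$ such that, for all $\varphi\in C_c(B\times\mathbb S^2)$,
\begin{align}
\int_{T_i}\varphi(x,\nu)\,d\tmu&\to c_0\int_{S_i}\varphi(x,\sigma_in)\,d\Ha^2,\label{L1}\\
\int_{T_i}\varphi(x,\nu)\,\BB\,d\tmu&\to c_0\int_{S_i}\varphi(x,\sigma_in)\,\BB_i\,d\Ha^2,\qquad \BB_i:=\sigma_iA+a_i\,n\otimes n.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
The points $y$ with $\alpha_\eps(B_{\sqrt\eps}(y))>\eps^{1/4}$ are covered by $C\eps^{-1/4}$ balls of radius $2\sqrt\eps$. So there are Lipschitz functions $0\le\phi_\eps\le1$, vanishing near these points, with $|\nabla\phi_\eps|\le C\eps^{-1/2}$ and
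\begin{equation}\label{phi}
\int_B\big(1-\phi_\eps+|\nabla\phi_\eps|\big)\,d\big(\mu_\eps+\Ha^2\res\Sigma_\eps\big)\le C\eps^{1/4}.
\end{equation}
On $\spt\phi_\eps$, Lemma \ref{l:blow} holds for any given $R$ and $\theta$, once $\eps$ is small.

Fix $\eta>0$. Then each point of $\spt\phi_\eps\cap\{|u|\le1-\eta\}$ is within $R(\eta)\eps$ of exactly one sheet $S_{\eps,i}$. Near such points, the normal coordinates $(y,t)$ of this sheet have Jacobian $1+o(1)$. Moreover $\eps\nabla u=\sigma_iq'(t/\eps)n(y)+o(1)$ in quadratic mean on each ball of radius $\eps$. Sum over $O(\eps^{-2})$ such balls, and use the $W^{1,2}$ convergence of the parametrizations, \eqref{phi} and Lemma \ref{l:apriori}(iii). Letting $\eta\to0$ gives \eqref{L1}. The formula for $\mu$ follows because $\xi\to0$.

By \eqref{bound} and \eqref{L1}, the limit \eqref{L2} exists along a subsequence, for some symmetric $\BB_i\in L^2(S_i)$. It remains to identify $\BB_i$. For $g\in C_c^\infty(-1,1)$, the function $\chi_{T_i}$ is locally constant on the support of $\phi_\eps g(u)$. So we may use \eqref{fv1} with $Y=\phi_\eps\chi_{T_i}Y_0(x,\nu)$. Let $\eps\to0$ and then $g\uparrow1$, and compare with the divergence theorem on $S_i$. The choice $Y_0=\varphi(x)\mathbf e_l$ shows that $b$ has weak limit $0$ and that $h$ has weak limit $\sigma_i\tr A$. The choice $Y_0=\varphi(x)\nu_k\mathbf e_l$ then shows that $P\BB P$ has weak limit $\sigma_iA$.
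\end{proof}

\begin{lemma}\label{l:Z}
The pair $(E,\mu)$ is layered.
\end{lemma}

\begin{proof}
By \eqref{L2}, $c_0\int|A|^2d\mu\le\sup_\eps\alpha_\eps(\Omega)$. We need a stack around each $z\in Z\cap\spt\mu$. Since $\mu(B_r(z))\le Cr^2$, a cut-off argument shows that the varifold $\mu$ has mean curvature in $L^2$ across $z$. So it has a density $m$ at $z$.

As $\alpha(B_\rho(z)\setminus\{z\})\to0$, the proof of Lemma \ref{l:stack} applies in $B_{|y-z|/4}(y)$ for $y$ near $z$. The constant $\psi$ of Theorem \ref{t:BZ} tends to $0$ as $y\to z$. Hence, away from the origin, every blow-up of $\mu$ at $z$ is locally a finite sum of noncrossing pieces of planes. It is therefore a sum of parallel planes. Its mass in $B_r$ is $m\pi r^2$ for all $r$, so it is one plane through the origin, with multiplicity $m$.

Thus, for small $\rho$, the part of $\spt\mu$ in the shell $B_{4\rho}(z)\setminus B_\rho(z)$ is covered by balls of radius $c\rho$ centred on one plane. In each of them $\mu$ is a stack of exactly $m$ sheets, all close to that plane and with area ratio $1+o(1)$. Choose the top side consistently from shell to shell, and number the sheets from the bottom. This numbering comes from the disjoint sheets of $\Sigma_\eps$, so it agrees on overlaps.

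We obtain nested sets $U_1\supset\dots\supset U_m$ in a punctured ball around $z$. Each $\partial U_i$ has density one at $z$ and, as above, mean curvature in $L^2$ across $z$. By Theorem \ref{t:BZ}, it is a sheet in a neighbourhood of $z$.
\end{proof}

We return to the ball $B$, and define
\[
p_j:=-\sum_{i\le j}\sigma_ia_i\chi_{S_i},\qquad T^j:=T_1\cup\dots\cup T_j\qquad(0\le j\le m).
\]
By \eqref{ids} and \eqref{L2}, for $Y\in C_c(B;\R^3)$,
\begin{equation}\label{pj}
\int_{T^j}Y\cdot\nabla\xi\,dx\to-c_0\int p_j\,n\cdot Y\,d\Ha^2 .
\end{equation}
Let $\xi_L$ be the truncation of $\xi$ to $[-L,L]$. By Lemma \ref{l:apriori}(iv),
\begin{equation}\label{trunc}
\int_B|\nabla\xi-\nabla\xi_L|\,dx\le\alpha_\eps(B)^{1/2}\,\tmu(B\cap\{|\xi|>L\})^{1/2}\le CL^{-1/2}.
\end{equation}

We also need diffuse versions of the upper sides. Let $\zeta$ be smooth and nondecreasing, with $\spt\zeta'\subset(-1,1)$, $\zeta(-1)=0$ and $\zeta(1)=1$. Put $\psi_j:=\zeta(\sigma_ju)$ within distance $R\eps$ of $S_{\eps,j}$, and $\psi_j:=\chi_{U_{\eps,j}}$ elsewhere. By Lemma \ref{l:blow}, $\psi_j$ is smooth near $\spt\phi_\eps$ if $R=R(\zeta)$ is large and $\eps$ is small. If $\spt\zeta'\subset(-\frac12,\frac12)$ and $R=3$, it is smooth in all of $B$.

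\begin{lemma}\label{l:press}
We have $p_0=p_m=0$. For $1\le j\le m-1$, the function $p_j$ is nonnegative and vanishes outside $S_j\cap S_{j+1}$.
\end{lemma}

\begin{proof}
Since $\xi\to0$, \eqref{pj} gives $p_m=0$. The sheets through a point are consecutive. At a point outside $S_j\cap S_{j+1}$, their indices are therefore all at most $j$ or all larger than $j$. In both cases $p_j=0$ there.

To prove $p_j\ge0$, choose $\zeta$ with $\spt\zeta'\subset(1-2\eta,1-\eta)$. Let $0\le\varphi\in C_c^1(B)$, and let $e$ be a smooth vector field with $|e|\le1$. On $\spt\phi_\eps\cap\{|u|<1-2\eta\}$ we have $1-\psi_j=\chi_{T^j}$. Use \eqref{pj}, \eqref{trunc} and Lemma \ref{l:apriori}(iii), and then integrate by parts using \eqref{phi} and $\xi\to0$. Up to errors $C(L^{-1/2}+\eta^{1/2})+o(1)$,
\[
-c_0\int\varphi\,p_j\,n\cdot e\,d\Ha^2\approx\int\phi_\eps\varphi(1-\psi_j)\,e\cdot\nabla\xi_L\,dx\approx\int\phi_\eps\varphi\,\xi_L\,e\cdot\nabla\psi_j\,dx .
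\]
Since $\nabla\psi_j=|\nabla\psi_j|\sigma_j\nu$, the last integral is at most
\[
\int\varphi\,\xi^+\zeta'(\sigma_ju)|\nabla u|\,dx+C_\eta L\int_{T_j}\varphi\,|e-\sigma_j\nu|\,d\mu_\eps .
\]
The divergence of $\varphi\,\xi^+\zeta(\sigma_ju)\,\sigma_j\nu$ has integral zero. So the first term equals
\[
-\sigma_j\int\zeta(\sigma_ju)\big[\varphi\,\partial_\nu\xi^++\varphi\,\xi^+h+\xi^+\partial_\nu\varphi\big]dx\le C\int_{B\cap\{|u|\ge1-2\eta\}}|\BB|\,d\tmu+o(1),
\]
which is at most $C\eta^{1/2}+o(1)$. By \eqref{L1}, the second term tends to zero if $\eps\to0$ and then $e\to n$ in $L^1(\mu)$. Finally let $L\to\infty$ and $\eta\to0$. We obtain $\int\varphi\,p_j\,d\Ha^2\ge0$.
\end{proof}

\subsection{Proof of the lower bound}\label{s:lower}
Take a subsequence which realizes the lower limit, and along which $F(\BB)\tmu\rightharpoonup\mathfrak m$. We claim that, in $B$,
\begin{equation}\label{local}
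\mathfrak m\ge c_0\sum_{i=1}^mF(\BB_i)\,\Ha^2\res S_i+c_0\pi\kappa_*\sum_{j=1}^{m-1}|Dp_j| .
\end{equation}
Fix $0\le\varphi\in C_c^\infty(B)$, fields $Y_j\in C_c^\infty(B;\R^3)$ with $|Y_j|\le\varphi$, and a small $\delta>0$. Let $e=e_r$ be given by Lemma \ref{l:sheets}(d). Within $\spt\varphi$, consider the sets
\[
\mathcal T:=\{|\nu\cdot e|<\cos\delta\}\ \subset\ \mathcal X:=\bigcup_i\,T_i\cap\{\sigma_i\nu\cdot e\le\cos\delta\}.
\]
By \eqref{L1} and Lemma \ref{l:sheets}(d),
\begin{equation}\label{tilt}
\limsup_{\eps\to0^+}\mu_\eps(\mathcal X)=o(r^2)\qquad\text{as }r\to0 .
\end{equation}
Below, $o(1)$ refers to the limits $\eps\to0$, $r\to0$, $L\to\infty$, taken in this order.

\smallskip
\emph{Energy in $\mathcal T$.} Define $\psi_j$ with $\spt\zeta'\subset(-\frac12,\frac12)$. Let $\vartheta_j$ be the function of the angle $\arccos(\sigma_j\nu\cdot e)$ which equals $1$ on $[0,\delta]$, equals $0$ on $[\pi-\delta,\pi]$, and is affine in between. Put
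\[
\chi_j:=1-\psi_j+(\psi_j-\psi_{j+1})\vartheta_j\ \in W^{1,1}(B).
\]
On $T_j\setminus\mathcal X$ we have $\psi_{j+1}=0$ and $\vartheta_j=1$. On $T_{j+1}\setminus\mathcal X$ we have $\psi_j=1$ and $\vartheta_j=0$. On the other cells $\psi_j=\psi_{j+1}\in\{0,1\}$. Hence $\chi_j=\chi_{T^j}$ outside $\mathcal X$. By \eqref{pj}, \eqref{trunc} and \eqref{tilt},
\begin{align*}
c_0\int p_j\,n\cdot\curl Y_j\,d\Ha^2&=-\int\chi_j\nabla\xi_L\cdot\curl Y_j\,dx+o(1)\\
&=-\int Y_j\cdot(\nabla\chi_j\times\nabla\xi_L)\,dx+o(1).
\end{align*}
Here
\[
\nabla\chi_j=(\psi_j-\psi_{j+1})\nabla\vartheta_j-(1-\vartheta_j)\nabla\psi_j-\vartheta_j\nabla\psi_{j+1}.
\]

In the contributions of the last two terms, write $\nabla\psi\times\nabla\xi_L=-\curl(\xi_L\nabla\psi)$ and integrate by parts again. The resulting integrands vanish a.e.\ outside $\mathcal X\cap\{|u|<\frac12\}$. Since $|\nabla\vartheta_j|\le C_\delta(|\BB|+r^{-1})$, these contributions are at most
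\[
CL\int_{\mathcal X\cap\{|u|<1/2\}}\Big(\frac{|M|}\eps+\frac{|\nabla u|}r\Big)dx\le CL\Big(\mu_\eps(\mathcal X)^{1/2}+\frac{\mu_\eps(\mathcal X)}r\Big)=o(1).
\]

For the first term, note that $\nabla(\nu\cdot e)=\BB Pe+O(r^{-1})$ and $|Pe|^2\le1-(\nu\cdot e)^2$. For each unit vector $t\perp\nu$ we have $|\BB t\times\BB\nu|\le\frac12|\BB|^2$. Together with \eqref{ids}, this gives
\[
|\nabla\vartheta_j\times\nabla\xi_L|\le\frac{\eps|\nabla u|^2}{\pi-2\delta}\Big(\frac12|\BB|^2+\frac{C_\delta}{r}|\BB|\Big)\chi_{\mathcal T}.
\]
By \eqref{tilt}, $r^{-1}\int_{\mathcal T}|\BB|\,d\tmu=o(1)$. The functions $\psi_j-\psi_{j+1}$ are nonnegative, with sum at most $1$. Finally $F(\BB)\ge\frac{\kappa_*}2|\BB|^2-C|\BB|$. We conclude that
\begin{equation}\label{inT}
\int_{\mathcal T}\varphi F(\BB)\,d\tmu\ge c_0(\pi-2\delta)\kappa_*\sum_j\int p_j\,n\cdot\curl Y_j\,d\Ha^2+o(1).
\end{equation}

\smallskip
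\emph{Energy outside $\mathcal T$.} Let $X_i$ be continuous fields of symmetric matrices. As $F$ is convex, $F(\BB)\ge F(X_i)+DF(X_i)(\BB-X_i)$ on $T_i$. The integral of the right-hand side over $T_i\cap\mathcal T$ is $o(1)$. So Lemma \ref{l:layers} gives
\[
\int_{B\setminus\mathcal T}\varphi F(\BB)\,d\tmu\ge c_0\sum_i\int_{S_i}\varphi\big[F(X_i)+DF(X_i)(\BB_i-X_i)\big]d\Ha^2+o(1).
\]
Add this to \eqref{inT} and pass to the limit. Then let $\delta\to0$, let $X_i\to\BB_i$ in $L^2(S_i)$, and take the supremum over the $Y_j$. This proves \eqref{local}.

\smallskip
\emph{Conclusion.} On $S_i$ we have $a_i=p^--p^+$, where $p^\pm$ is the function $p_j$ of the adjacent gap of sign $\pm1$. Define $p:=\min\{p^+,|H_0|\}$ on $S_i$. Since $p_m=0$, reversing a stack does not change the function attached to a gap. So $p$ is well defined on $\SF$, away from $Z$. By \eqref{local}, Lemma \ref{l:press} and Remark \ref{r:BV}, it is a pressure, and $\frac12|Dp|\le\sum_j|Dp_j|$ locally.

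Apply \eqref{expand} to $\BB_i$. The mixed terms cancel, because $\sum_i\chi_{S_i}\sigma_ia_i\tr A=-p_m\tr A=0$. Since $p^-\ge0$ and $H_0\le0$,
\[
a_i(a_i-2H_0)=(p^--p^++|H_0|)^2-H_0^2\ge(|H_0|-p)^2-H_0^2=-p\,(2|H_0|-p).
\]
Moreover $\mathfrak m\ge-C\mu$, so $\mathfrak m(Z)\ge0$. Hence \eqref{local} yields
\begin{equation}\label{global}
\mathfrak m(\Omega)\ge c_0\big[\Hel(E,\mu)-\G_{\pi\kappa_*}(E,\mu)\big].
\end{equation}
Let $\lambda_0:=-2\inf F$, which is nonnegative. For $\lambda\ge\lambda_0$ the measures $\lambda\mu_\eps+F(\BB)\tmu$ are nonnegative, so
\begin{equation}\label{lsc}
\liminf_{\eps\to0^+}(\lambda\Pe+\We)(u_\eps)\ge c_0\lambda\mu(\Omega)+\mathfrak m(\Omega).
\end{equation}
If $\mu_\eps(\Omega)\to c_0\mu(\Omega)$, the terms with $\lambda$ cancel, and the theorem follows. \qed

\section{Proofs of Theorem \ref{t:sup} and of Corollary \ref{c:lim}}\label{s:sup}

Fix a layered pair and a pressure $p$. By a diagonal argument, it suffices to reach the energy $c_0\mathcal I$, where
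\[
\mathcal I:=\int_{\SF}\Big[F(\nabla\nu)-\frac{\kb}2p\,(2|H_0|-p)\Big]d\Ha^2+\frac{\pi|\kG|}2|Dp|(\SF).
\]
We first replace the data by smooth ones, and then construct the phase field.

\smallskip
\emph{Step 1: the boundary.} Pull back the pair and the pressure by the flow, at a small time $t$, of a smooth vector field pointing into $\Omega$ on $\partial\Omega$. The new data are defined in a neighbourhood of $\overline\Omega$. As $t\to0$, the pairs and their energies in $\Omega$ converge to the original ones. For all but countably many $t$, neither $\mu$ nor $|Dp|$ charges $\partial\Omega$. So we may work in a neighbourhood of $\overline\Omega$ with finitely many stacks, treat area and energy as measures, and restrict to $\Omega$ at the end.

\smallskip
\emph{Step 2: smoothing.} In a stack, let $d_i^r:=d_i*\varrho_r$, so that $d_1^r\ge\dots\ge d_m^r$. For $1\le j\le m-1$ with $\sigma_j=+1$, let $C_j:=S_j\cap S_{j+1}$ and $\varphi_j:=\varrho_r*\chi_{\{\dist(\cdot,C_j)<3r\}}$. Put
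\[
D_j:=d_j^r-\frac{\varphi_j}2(d_j^r-d_{j+1}^r),\qquad D_{j+1}:=d_{j+1}^r+\frac{\varphi_j}2(d_j^r-d_{j+1}^r).
\]
For the remaining indices put $D_i:=d_i^r$. The $D_i$ are still ordered, and $D_j=D_{j+1}$ within distance $2r$ of $C_j$. The construction is local and invariant under reversal of the stack. For small $r$ it is therefore consistent on overlaps.

Let $y\in S_i$. By Lemma \ref{l:sheets}(a),(b), with $\beta=\beta(y,Cr)$,
\begin{equation}\label{Dest}
|D_i-\ell|+r|\nabla D_i-\nabla\ell|+r^2|\nabla^2D_i|\le Cr\beta\qquad\text{in }B_{2r}(y).
\end{equation}
So the sets $S_i^r:=\{D_i=0\}$ are smooth sheets within $o(r)$ of $S_i$. With the same signs $\sigma_j$, they define a layered pair whose set converges to $E$ in $L^1$.

By \eqref{Dest}, the nearest point projection $\Pi$ onto $S_i^r$ is smooth near $S_i$, has differential of norm at most $1+o(1)$, and maps $S_i$ with degree one. For a.e.\ $y\in S_i$, Lemma \ref{l:sheets}(c) shows that $\nabla D_i\to n(y)$ and $\nabla^2D_i\to A(y)$, uniformly on $B_r(y)$. Indeed, if $y\notin C_j$, then $\varphi_j=0$ near $y$ for small $r$. At a.e.\ $y\in C_j$ we have $d_j-d_{j+1}=o(r^2)$ on $B_{2r}(y)$.

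Thus the normal and the curvature of $S_i^r$ at $\Pi(y)$ converge a.e.\ to those of $S_i$ at $y$, and the signed Jacobian $J$ of $\Pi|_{S_i}$ tends to $1$ a.e. The squared curvature is at most $C\beta^2/r^2$. These bounds are equi-integrable in $y$, being averages of fixed integrable functions over balls of radius $Cr$. By the area formula and Vitali's theorem, the area and the Helfrich energy of $S_i^r$ converge to those of $S_i$.

Define $p^r$ by pushing forward the current: $\Pi_\#(p\,[\![S_i]\!])=p^r[\![S_i^r]\!]$. Then $|Dp^r|\le(1+o(1))\Pi_\#|Dp|$. At points with a single preimage, $p^r\circ\Pi=p$. The other points have total area at most $\int(|J|-J)\,d\Ha^2\to0$. Truncate $p^r$ to $[0,|H_0|]$. We get a pressure for which the upper limit of $\mathcal I$, as $r\to0$, is at most the original value.

The support of $p^r$ is within $o(r)$ of $C_j$, and hence inside an open piece of the smooth surface $S_j^r=S^r_{j+1}$. There we approximate $p^r$ strictly in $BV$ by a smooth function $p\ge0$; no upper bound on $p$ is needed below. Finally we replace $p$ by $p+\delta\varphi^{24}$, where $\varphi$ is a cut-off function on this open piece, equal to $1$ near $\spt p$, and $\delta$ is small. The new $p$ is the $24$th power of a smooth function. Consequently
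\begin{equation}\label{logp}
|\nabla\log(p+\eps^3)|^2+|\nabla^2\log(p+\eps^3)|\le C\eps^{-1/4}.
\end{equation}

\smallskip
\emph{Step 3: opening the negative gaps.} In a stack, subtract from $D_i$ a small constant times the number of gaps of sign $-1$ below $S_i$. This separates sheets which touch across a negative gap, and it moves the two faces of a positive film together. To do this globally, combine the displacements of the finitely many stacks by a partition of unity. Both properties persist, since two sheets through a point belong to every stack whose ball contains that point. The sheets change little in $C^\infty$, and we carry $p$ along with them.

Now sheets touch only in pairs, across positive gaps. Let $\mathcal K$ be the closed set formed by $E$ and the sheets. For small $t_0$, the map $(y,t)\mapsto y-t\nu(y)$ is a diffeomorphism from $\SF\times(0,t_0)$ onto $\{0<\dist(\cdot,\mathcal K)<t_0\}$.

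\smallskip
\emph{Step 4: the phase field.} For small $\gamma>0$, define the even function $U=U(\tau,\gamma)$ by
\begin{equation}\label{prof}
\frac{1-U}{1+U}=\frac{2\gamma+\sqrt{4\gamma+\gamma^2}\,\cosh\big(\tau\sqrt{2-3\gamma/2}\big)}{4-3\gamma}.
\end{equation}
Let primes on $U$ denote $\partial_\tau$, and let $G(U):=\frac14(1+U)^2(2-U)$. One checks that
\begin{equation}\label{ode}
\tfrac12U'^2-W(U)=-\gamma G(U),\qquad U''=W'(U)-\frac\gamma{c_0}\sqrt{2W(U)} .
\end{equation}
Set
\[
u_\eps(y-t\nu(y)):=U\big(t/\eps,\gamma(y)\big),\qquad \gamma:=c_0\eps\,(p+\eps^3),
\]
and set $u_\eps:=U(0,c_0\eps^4)$ in the interior of $\mathcal K$. In the region $\sqrt\eps\le t\le2\sqrt\eps$, cut $u_\eps$ off to $-1$; the cost is smaller than every power of $\eps$. Near $\spt p$ the two faces glue smoothly, since $U$ is even. Elsewhere $\gamma$ is constant and $U'(0)=0$. So $u_\eps\in C^{1,1}$. In the interior of $\mathcal K$ we have $u_\eps=1-O(\eps^2)$, and this region contributes $O(\eps)$ to $\Pe$, $\We$ and $\Ne$.

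Put $\tau:=t/\eps$, $s:=\log\gamma$, $w:=1-U^2$, $e:=\nabla t$, and $g:=\nabla s$, which is orthogonal to $e$. For $0\le\tau\le2\eps^{-1/2}$, formula \eqref{prof} gives
\begin{equation}\label{Uest}
|U_s|+|U_{ss}|+|U_s'|\le Cw,\qquad |U'|\ge cw\min\{\tau,1\},\qquad \gamma G(U)\le C\sqrt\gamma\,w\exp(-\tau),
\end{equation}
and $w\le C\sqrt\gamma$ for $\tau\le1$. We compute $\eps\nabla u_\eps=U'e+\eps U_sg$ and
\begin{gather*}
M=\frac{U''-W'(U)}{\eps}\,e\otimes e+U'\nabla^2t+\eps\,(U_{ss}\,g\otimes g+U_s\nabla g)+R,\\
R:=\frac{W'(U)}\eps\Big(e\otimes e-\frac{\nabla u_\eps\otimes\nabla u_\eps}{|\nabla u_\eps|^2}\Big)+U_s'\,(e\otimes g+g\otimes e).
\end{gather*}
Here $\nabla^2t=-\nabla\nu(y)+O(t)$. By \eqref{ode}, $(|U'|-w/\sqrt2)^2\le C\eps$ and $\int\frac12w^2d\tau\to c_0$. Using also \eqref{logp}, we obtain in $L^2(d\tau)$, uniformly in $y$,
\begin{equation}\label{Mexp}
\eps|\nabla u_\eps|=\frac w{\sqrt2}+o(1),\qquad M=\frac w{\sqrt2}\big(\nabla\nu-p\,\nu\otimes\nu\big)(y)+R+o(1).
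\end{equation}
In particular $u_\eps$ converges to the pair constructed in Step 3.

It remains to estimate $R$, which vanishes where $g=0$. Elsewhere $R$ is trace-free and acts in the plane of $e$ and $g/|g|$, so $|R|^2=2R_{11}^2+2R_{12}^2$ in this basis. With $k:=\eps U_s|g|$,
\[
R_{11}=\frac{W'(U)}\eps\,\frac{k^2}{U'^2+k^2},\qquad R_{12}=|g|\,\frac{-\gamma\,(G+G'U_s)\,U'+U_s'k^2}{U'^2+k^2}.
\]
For $R_{12}$ we used the derivative in $s$ of the first identity in \eqref{ode}. By \eqref{Uest} and \eqref{logp}, and since $|G'U_s|\le CG$ and $\gamma\le C\eps$,
\[
\int_{\tau\ge\sqrt\eps}|R|^2d\tau\le C\frac{\gamma|g|^2}{\sqrt\eps}+C\eps^2|g|^4\Big(1+\frac{\gamma}{\eps^{3/2}}\Big)=O(\eps^{1/4}).
\]

For $0\le\tau\le\sqrt\eps$, the following hold up to factors $1+o(1)$:
\[
w=2\sqrt\gamma,\qquad W'(U)=-w,\qquad U'=-w\tau,\qquad U_s=-w/4,\qquad G+G'U_s=1 .
\]
Put $l:=\eps|g|/4$, so that $l=o(\sqrt\eps)$. Again up to factors $1+o(1)$,
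\[
R_{11}=-\frac{2\sqrt\gamma}{\eps}\,\frac{l^2}{\tau^2+l^2},\qquad R_{12}=\frac{2\sqrt\gamma}{\eps}\,\frac{l\tau}{\tau^2+l^2}+O(\sqrt\gamma\,|g|).
\]
Therefore
\[
\int_0^{\sqrt\eps}|R|^2d\tau=\frac{8\gamma}{\eps^2}\cdot\frac{\pi l}2+o(1)=\frac{\pi\gamma|g|}{\eps}+o(1)=\pi c_0|\nabla p|+o(1).
\]

On $[0,\sqrt\eps]$ the function $w$ tends to zero in $L^2(d\tau)$, so the two main terms of $M$ in \eqref{Mexp} do not interact in the limit. Moreover $Q(R)=\frac{|\kG|}2|R|^2$. Hence the energy per unit area of $\SF$ converges uniformly to
\[
c_0F(\nabla\nu-p\,\nu\otimes\nu)+c_0\frac{\pi|\kG|}2|\nabla p| .
\]
Expand $F$ by \eqref{expand}. The terms $p\tr\nabla\nu$ cancel between the two faces of a film. What remains is $c_0\mathcal I$, and Theorem \ref{t:sup} is proved. \qed

\subsection{Proof of Corollary \ref{c:lim}}
In (A), either $\kappa_*=|\kG|$, or $H_0=0$ and $\G_\tau=0$. So Theorems \ref{t:inf} and \ref{t:sup} give the first claim. For $\lambda>\lambda_0$ we have $\lambda\Pe+\We\ge(\lambda-\lambda_0)\Pe$, so sequences of bounded energy satisfy the hypotheses of Theorem \ref{t:inf}. The $L^1$ lower bound follows from \eqref{global} and \eqref{lsc}, and the upper bound from Theorem \ref{t:sup}. Applying the lower bound to an optimal sequence shows that the minimum is attained.

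For (B), note that $Q\ge0$. By \eqref{split} and \eqref{Gbound}, $\Hel(E,\mu)-\G_\tau(E,\mu)\ge\Hel(E)$ for all $\mu$ and $\tau$. Equality holds for $\mu=\Ha^2\res\partial E$, which also has the least mass. \qed

\section{Proof of Theorem \ref{t:pen}}

Since $Q$ is positive definite on $\{X\nu\cdot\nu=0\}$, there is $\Lambda$ such that $Q(X)+\Lambda(X\nu\cdot\nu)^2\ge c|X|^2$ for all $X$ and $\nu$. Hence bounds on $\Pe$ and on $\We+\Lambda_\eps\Ne$ imply \eqref{bound}, and Lemmata \ref{l:apriori}--\ref{l:Z} apply. They also imply $\Ne(u_\eps)=\int a^2d\tmu\to0$, so $a_i=0$ in \eqref{L2}.

The function $F_\Lambda(X,\nu):=F(X)+\Lambda(X\nu\cdot\nu)^2$ is convex in $X$, continuous and bounded below. Its affine minorants and Lemma \ref{l:layers} show that every weak limit of $F_\Lambda(\BB,\nu)\tmu$ is locally at least $c_0\sum_iF(\sigma_iA)\,\Ha^2\res S_i$. The lower bounds follow as in \eqref{lsc}, with $\lambda_0:=-2\inf F_\Lambda$. (In the other statements we may use the larger of the two values of $\lambda_0$.)

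For the upper bound, use Section \ref{s:sup} with $p=0$; the construction does not require $\kG/\kb>-3/2$. Then $R=0$, and $M\nu\cdot\nu=O(\eps^3w)$ outside $\mathcal K$, apart from the negligible cut-off. So $\Lambda_\eps\Ne(u_\eps)=O(\eps\Lambda_\eps)\to0$.

Thus the $\Gamma(L^1)$-limit is $c_0\mathcal M(E)$, where $\mathcal M(E):=\min_\mu\{\lambda\mu(\Omega)+\Hel(E,\mu)\}$. Being a $\Gamma$-limit, $\mathcal M$ is lower semicontinuous. At sets with $C^2$-boundary it is at most $\lambda\Ha^2(\Omega\cap\partial E)+\Hel(E)$. Hence $\mathcal M\le\overline{\mathcal W}_\lambda$.

Conversely, after Steps 1--3 of Section \ref{s:sup}, the sets $\{\dist(\cdot,\mathcal K)<t\}$ have smooth embedded boundaries. As $t\to0$, their areas and energies tend to those of $\SF$. Hence $\overline{\mathcal W}_\lambda\le\mathcal M$. \qed

\section{Proof of Proposition \ref{p:neg}}\label{s:neg}

(A) We may assume $H_0<0$. Let $\Sigma\subset\Omega$ be a round sphere, with signed distance $d$ and projection $\Pi$. Choose disjoint open geodesic discs $D_l\subset\Sigma$ with dense union and with a very small sum of radii. Choose a small $f\in C^\infty(\Sigma)$ which is positive on the discs and zero elsewhere. Let $E:=\{|d|<f\circ\Pi\}$, and let $\mu_0$ be the sum of the area measures of the two surfaces $\{d=\pm f\circ\Pi\}$.

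The pair $(E,\mu_0)$ is layered, and $C_0:=\{f=0\}$ is a film of sign $+1$. The pressure $|H_0|\chi_{C_0}$ gives
\[
\G(E,\mu_0)\ge\kb H_0^2\,\Ha^2(C_0)-\pi|\kG||H_0|\sum_l\Ha^1(\partial D_l)>0 .
\]

Let $(E,\mu)$ be any layered pair. Its sheets cover $\overline{\partial^*E}$, which contains $C_0$ because the discs are dense. At a.e.\ point of $C_0$ the set $E$ has density zero, so the number of sheets is even, and hence at least two. Thus $\mu\ge\mu_0$. The curvatures of $\mu$ and $\mu_0$ agree $\mu_0$-a.e., since they are determined by the support at a.e.\ point (Lemma \ref{l:sheets}(c)). By \eqref{split} and Theorem \ref{t:pen},
\[
\overline{\mathcal W}_\lambda(E)=\lambda\mu_0(\Omega)+\Hel(E,\mu_0).
\]
By Theorem \ref{t:sup}, the $\Gamma$-limsup is smaller than $c_0\overline{\mathcal W}_\lambda(E)$ by at least $c_0\G(E,\mu_0)$.

\smallskip
(B) Let $K_0,K_1$ be the modified Bessel functions, let $r=|x|$, and put $v(x):=rK_1(\sqrt2\,r)$. Then $v'=-\sqrt2\,rK_0(\sqrt2\,r)<0$ and $v''-v'/r=2v$. The function $v$ belongs to $H^2(\R^3)$, decays exponentially, and satisfies
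\[
\nabla^2v-2v\,\frac xr\otimes\frac xr=\frac{v'}r\,{\rm Id}.
\]
Choose radial functions $w_\eps\in C_c^\infty(B_{|\log\eps|^2})$ with $\|w_\eps-v\|_{H^2}\le\eps$. Consider the bump $u=-1+\delta w_\eps((x-x_0)/\eps)$, with $|\delta|=\eps^{2/3}$. Since $W''(-1)=2$, its energy is
\[
\delta^2\int Q\Big(\frac{v'}r\,{\rm Id}+X_\eps\Big)dx+\eps\kb H_0\,\delta|\delta|\Big(3\int\frac{v'^2}r\,dx+o(1)\Big)+O(\eps^2\delta^2),
\]
where $\|X_\eps\|_{L^2}=O(|\delta|)$.

If $3\kb+2\kG<0$, then $Q({\rm Id})<0$, and the energy is at most $-c\delta^2$. If $3\kb+2\kG=0$, then $Q$ depends only on the trace-free part, and the first term is $O(\delta^4)=o(\eps\delta^2)$. In this case choose $\delta H_0<0$. In both cases the energy is at most $-c\eps\delta^2=-c\eps^{7/3}$. The bump has diffuse area $O(\eps^2\delta^2)$.

Take the usual truncated optimal profile across $\partial E$. It converges to $(E,\Ha^2\res\partial E)$, has bounded energy, and equals $-1$ on a fixed ball outside $\overline E$. Insert $\lfloor\eps^{-5/2}\rfloor$ disjoint bumps in this ball. They fit, since their total volume is $O(\eps^{1/2}|\log\eps|^6)$. They add $O(\eps^{5/6})$ to $\Pe$, and at most $-c\eps^{-1/6}$ to $\We$. This proves the first claim. The second follows because smooth sets are dense in $L^1$ and the $\Gamma$-limsup is lower semicontinuous. \qed

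\section{Final comments}\label{s:fin}

\subsection{The remaining values of $\kb,\kG$}
Let $H_0\neq0$ and $-3/2<\kG/\kb<-1$. Theorems \ref{t:inf} and \ref{t:sup} place the $\Gamma$-liminf and the $\Gamma$-limsup between $c_0(\Hel-\G_{\pi(3\kb+2\kG)})$ and $c_0(\Hel-\G_{\pi|\kG|})$. The two bounds agree at pairs without films. We do not know whether the upper one is always the limit. The obstacle is that the inequality $Q(X)\ge|\kG|\,|Xt\times X\nu|$, which underlies \eqref{inT}, fails in this range. We also leave open the case $\kG/\kb=-3/2$ with $H_0=0$. The case $\kG=0$ is not covered, since \eqref{bound} is then unavailable.

\subsection{When screening occurs}
By the coarea formula, twice the quantity maximized in $\G$ equals
\[
\int_0^{|H_0|}\Big[2\kb(|H_0|-t)\,\Ha^2(\{p>t\})-\pi|\kG|\,|D\chi_{\{p>t\}}|(\SF)\Big]dt .
\]
So $\G>0$ if and only if the films with $\sigma_jH_0<0$ contain a set of positive area whose ratio of perimeter to area is less than $2\kb|H_0|/(\pi|\kG|)$. This is a Cheeger condition, and it shows that the $\Gamma$-limit is nonlocal along the films.

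\appendix
\section{Sheets and stacks}\label{s:app}

For a stack in $B$, put $\beta(y,r)^2:=\sum_i\int_{\Phi_i^{-1}(B_{C_1r}(y))}|\nabla^2\Phi_i|^2$. Here $C_1$ is large and depends on the bi-Lipschitz constants. As $r\to0$, $\beta(y,r)\to0$ uniformly in $y$.

\begin{lemma}\label{l:sheets}
The following hold on compact subsets of $B$, for small $r$.
\begin{itemize}
\item[(a)] If $S_i$ meets $B_r(y)$, there is an affine function $\ell$ with $|\nabla\ell|=1$ and
\[
\sup_{B_r(y)}|d_i-\ell|\le Cr\beta,\qquad \int_{S_i\cap B_r(y)}|n-\nabla\ell|^4d\Ha^2\le Cr^2\beta^4 .
\]
\item[(b)] If $S_i$ and $S_j$ meet $B_r(y)$, the corresponding vectors $\nabla\ell$ differ by $o(1)$, uniformly as $r\to0$. If the two sheets have a common point in $B_r(y)$, then $|d_i-d_j|\le Cr\beta(y,Cr)$ on $B_r(y)$.
\item[(c)] At a.e.\ $y\in S_i$ we have $d_i(y+x)=n\cdot x+\frac12Ax\cdot x+o(|x|^2)$. At a.e.\ point of $S_i\cap S_j$, the two expansions coincide.
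\item[(d)] There are smooth fields $e_r$ with $|e_r|\le1$ and $|\nabla e_r|\le C/r$, such that $\mu(\{n\cdot e_r\le\cos\delta\})=o(r^2)$ for each small $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Sobolev--Poincar\'e inequalities, on a disc of radius comparable to $r$ the map $\Phi_i$ is $Cr\beta$-close to an affine map, and its gradient is $C\beta$-close to that of the affine map in $L^4$-mean. The affine map is uniformly nondegenerate, as $\Phi_i$ is bi-Lipschitz. So the projection of $S_i$ onto its image plane has degree one over $B_{3r}(y)$. It follows that the projection is onto, and that the two caps outside the slab of width $Cr\beta$ lie on the two sides of $S_i$. This gives (a).

(b) For $i<j$, the function $d_i-d_j$ is nonnegative and, by (a), close to an affine function. If it vanishes at a point, this affine function is $O(r\beta)$ on a ball of radius $2r$ around the point. In general $d_i-d_j\le2r$ at $y$. Applying (a) at scale $Lr$ shows that the two vectors $\nabla\ell$ at that scale differ by at most $C/L+o(1)$. For fixed $L$, they differ by $o(1)$ from those at scale $r$.

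(c) A $W^{2,2}$ map of two variables has a pointwise second order Taylor expansion a.e.\ \cite{CZ}. At such a point, $S_i$ is $o(r^2)$-close in $B_r(y)$ to a smooth surface with the same $n$ and $A$. This gives the expansion. At a density point of $S_i\cap S_j$, the difference $d_i-d_j$ has one sign and vanishes on $S_i\cap S_j$. So its first and second order terms vanish.

(d) Cover the sheets by balls $B_r(y_k)$ with bounded overlap, and interpolate the corresponding vectors $\nabla\ell$ by a partition of unity. By (a) and (b), the set in question has measure at most $C_\delta r^2\sum_k\beta(y_k,Cr)^4$. The sum is at most $C\sup_k\beta(y_k,Cr)^2$, which tends to zero.
\end{proof}

\begin{lemma}\label{l:uniq}
Suppose that two stacks have the same measure $\mu$ near $y$. Then their sheets through $y$ coincide near $y$, as ordered families, up to reversal.
\end{lemma}

\begin{proof}
Discard the sheets that miss $y$. By Lemma \ref{l:sheets}(a),(b), in a small ball around $y$ all sheets are close to one plane. After a reversal, the upper sides of both stacks contain the same cap. The set $U_m$ misses $\spt\mu$. By Lemma \ref{l:sheets}(a), each point $x\in U_m$ near $y$ is joined, by a segment in $U_m$ of length $2d_m(x)$, to a point where $d_m$ is at least twice as large. Iterating, we reach the cap. So, near $y$, $U_m$ is the component of the complement of $\spt\mu$ in the small ball which contains the cap. Thus $\mu$ determines $U_m$ and $S_m=\partial U_m$. Remove this sheet and argue by induction.
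\end{proof}

\begin{remark}\label{r:BV}
The measure $|Dp|$ is the mass measure of the boundary of the current $p\,[\![S]\!]$. Since $\Phi$ is bi-Lipschitz, $|Dp|$ is locally finite if and only if $p\circ\Phi\in BV_{\rm loc}$. In that case
\[
|Dp|=\int_\R\Ha^1\res\Phi\big(\partial^*\{p\circ\Phi>t\}\big)\,dt .
\]
Hence truncation does not increase $|Dp|$, and $|Dp|$ has no atoms. By a cut-off argument, a bounded function with finite variation away from a locally finite set has the same variation across that set. If $p$ vanishes outside $S_j\cap S_{j+1}$, the two faces define the same current, and so the same measure $|Dp|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} G. Bellettini. Variational approximation of functionals with curvatures and related properties. {\em J. Convex Anal.}, 4:91--108, 1997.

\bibitem{BDP} G. Bellettini, G. Dal Maso, and M. Paolini. Semicontinuity and relaxation properties of a curvature depending functional in 2D. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 20:247--297, 1993.

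\bibitem{BM} G. Bellettini and L. Mugnai. Approximation of Helfrich's functional via diffuse interfaces. {\em SIAM J. Math. Anal.}, 42:2402--2433, 2010. Section numbers refer to arXiv:0910.5645.

\bibitem{BZ} Y. Bi and J. Zhou. Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition. arXiv:2212.03043.

\bibitem{BMO} E. Bretin, S. Masnou, and \'E. Oudet. Phase-field approximations of the Willmore functional and flow. {\em Numer. Math.}, 131:115--171, 2015.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund. Local properties of solutions of elliptic partial differential equations. {\em Studia Math.}, 20:171--225, 1961.

\bibitem{ERR} S. Esedo\=glu, A. R\"atz, and M. R\"oger. Colliding interfaces in old and new diffuse-interface approximations of Willmore-flow. {\em Commun. Math. Sci.}, 12:125--147, 2014.

\bibitem{FI} M. Freguglia and M. Inversi. Diffuse approximation of the Willmore energy via the Allen--Cahn first variation. arXiv:2612.31321, 2026.

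\bibitem{KS} E. Kuwert and R. Sch\"atzle. Removability of point singularities of Willmore surfaces. {\em Ann. of Math.}, 160:315--357, 2004.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer. Integral inequalities of Poincar\'e and Wirtinger type for BV functions. {\em Amer. J. Math.}, 99:1345--1360, 1977.

\bibitem{MM} L. Modica and S. Mortola. Un esempio di $\Gamma$-convergenza. {\em Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem{Mu} L. Mugnai. Gamma-convergence results for phase-field approximations of the 2D-Euler elastica functional. {\em ESAIM Control Optim. Calc. Var.}, 19:740--753, 2013.

\bibitem{MS} S. M\"uller and V. \v Sver\'ak. On surfaces of finite total curvature. {\em J. Differential Geom.}, 42:229--258, 1995.

\bibitem{RS} M. R\"oger and R. Sch\"atzle. On a modified conjecture of De Giorgi. {\em Math. Z.}, 254:675--714, 2006.

\bibitem{ROF} L. I. Rudin, S. Osher, and E. Fatemi. Nonlinear total variation based noise removal algorithms. {\em Phys. D}, 60:259--268, 1992.

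\bibitem{Si} L. Simon. Existence of surfaces minimizing the Willmore functional. {\em Comm. Anal. Geom.}, 1:281--326, 1993.

\bibitem{To} Y. Tonegawa. On stable critical points for a singular perturbation problem. {\em Comm. Anal. Geom.}, 13:439--459, 2005.

\bibitem{Tor} T. Toro. Surfaces with generalized second fundamental form in $L^2$ are Lipschitz manifolds. {\em J. Differential Geom.}, 39:65--101, 1994.

\end{thebibliography}
\end{document}
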